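# A short proof that flat modules over a Noetherian ring with countable spectrum are quite flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski and Slávik proved that over a commutative Noetherian ring with countable spectrum every flat module is quite flat, or equivalently, every almost cotorsion module is cotorsion. We give a one-page proof from the basic properties of Ext. The same method proves their characterizations of strongly flat modules, in the full generality of their two Optimistic Conjectures.

## 1. Introduction

Rings are commutative with 1. Multiplicative sets contain 1 and may contain zero-divisors. "Countable" includes finite.

An $R$-module $C$ is *almost cotorsion* if $\operatorname{Ext}^1_R(S^{-1}R,C)=0$ for every countable multiplicative set $S\subseteq R$. A module $F$ is *quite flat* if $\operatorname{Ext}^1_R(F,C)=0$ for every almost cotorsion $C$. By [GT, Corollary 6.14], the quite flat modules are exactly the direct summands of transfinite extensions of these modules $S^{-1}R$.

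The main theorem of Positselski and Slávik [PS, Theorem 1.17 and Corollary 1.20] is the following.

**Theorem A.** *Let $R$ be a Noetherian ring with countable spectrum. Then $\operatorname{Ext}^1_R(F,C)=0$ for every flat module $F$ and every almost cotorsion module $C$. That is, all flat modules are quite flat, and all almost cotorsion modules are cotorsion.*

### Previous proofs

I know of two earlier proofs. The original one deduces Theorem A by Noetherian induction from [PS, Main Lemma 1.18]. That lemma rests on a procedure for generating all almost cotorsion modules. The procedure uses:

- the calculus of "obtainable" modules and the dual Eklof lemma [PS, §2];
- the category of $S$-contramodules and its derived completion functor [PS, §§3–4];
- an Artin–Rees argument for the flatness of completions, and the existence of flat precovers with cotorsion kernel [PS, §7].

The second proof is due to Hrbek, Positselski and Slávik [HPS]. It filters a flat module by countably generated flat modules and shows that these are quite flat. The latter step again uses Main Lemma 1.18.

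### What is new

**Section 2 is a complete proof of Theorem A.** It uses none of the tools above, and it needs no structure theory for $F$ or $C$. We take a counterexample with maximal annihilator. Maximality makes the offending Ext module divisible, and a telescope sequence then forces it to vanish.

The later sections are not needed for Theorem A. They apply the same two lemmas elsewhere.

- Section 3 recovers the main theorem of [HPS] and the Noetherian Very Flat Conjecture [PS2]. It also proves Main Lemma 1.18 over an arbitrary commutative ring.
- Section 4 proves Optimistic Conjectures 1.1 and 1.9 of [PS]. These contain the characterizations of strongly flat modules in [PS, Theorems 1.3–1.5 and 1.10]. To my knowledge, the conjectures were known only in special cases.

The obtainability statements of [PS], such as Proposition 1.19 and Corollary 1.21, are neither used nor reproved here.

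Three ideas are retained from [PS]: Noetherian induction, building a multiplicative set by choosing one element from each prime, and treating $\operatorname{Ext}^1$ together with $\operatorname{Ext}^2$. Lemma 2 is an elementary form of the Nakayama principle that a divisible contramodule is zero; compare the proof of [PS, Lemma 7.5].

## 2. Proof of Theorem A

We write $\operatorname{Ext}$ for $\operatorname{Ext}_R$, and $M[s]$ for the kernel of multiplication by $s$ on $M$. A module $E$ is *$S$-divisible* if $sE=E$ for all $s\in S$. We recall two standard facts, valid over any commutative ring $R$.

*Change of rings.* If $G$ is a flat $R$-module, $A$ is an $R$-algebra and $M$ is an $A$-module, then
$$
\operatorname{Ext}^n_R(G,M)\cong \operatorname{Ext}^n_A(A\otimes_RG,M). \tag{1}
$$
Indeed, $A\otimes_R-$ takes a projective resolution of $G$ to a projective resolution of $A\otimes_RG$.

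*The telescope.* Let $S$ be a countable multiplicative set. List its elements as $s_0,s_1,\dots$, each infinitely often. For any module $G$, the localization $S^{-1}G$ is the direct limit of $G\xrightarrow{s_0}G\xrightarrow{s_1}\cdots$. Hence there is an exact sequence
$$
0\to\bigoplus_{i\ge0}Ge_i\xrightarrow{\ \delta\ }\bigoplus_{i\ge0}Ge_i\to S^{-1}G\to0,
\qquad \delta(ge_i)=ge_i-s_ige_{i+1}. \tag{2}
$$
Taking $G=R$ shows that $\operatorname{pd}_RS^{-1}R\le1$. In particular, quotients of almost cotorsion modules are almost cotorsion.

**Lemma 1.** *If $\operatorname{Ext}^n(G,M/sM)=0$ and $\operatorname{Ext}^{n+1}(G,M[s])=0$, then $s$ acts surjectively on $\operatorname{Ext}^n(G,M)$.*

*Proof.* The factorization $M\twoheadrightarrow sM\hookrightarrow M$ of multiplication by $s$ gives maps
$$
\operatorname{Ext}^n(G,M)\to\operatorname{Ext}^n(G,sM)\to\operatorname{Ext}^n(G,M).
$$
By the long exact sequences, their cokernels embed in $\operatorname{Ext}^{n+1}(G,M[s])$ and $\operatorname{Ext}^n(G,M/sM)$, respectively. ∎

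**Lemma 2.** *Let $S$ be a countable multiplicative set. If $E=\operatorname{Ext}^n(G,M)$ is $S$-divisible and $\operatorname{Ext}^n(S^{-1}G,M)=0$, then $E=0$.*

*Proof.* By the long exact sequence of (2), the map
$$
\prod_{i\ge0}E\to\prod_{i\ge0}E,\qquad (x_i)\mapsto(x_i-s_ix_{i+1}),
$$
is injective. By divisibility, every $x_0\in E$ is the first term of a sequence in its kernel. ∎

**Proof of Theorem A.** Fix a flat module $F$. Call a pair $(n,M)$ *admissible* if $n\ge1$ and $\operatorname{Ext}^n(S^{-1}R,M)=0$ for every countable multiplicative set $S$. Thus either $n=1$ and $M$ is almost cotorsion, or $n\ge2$ and $M$ is arbitrary. If $(n,M)$ is admissible, so are $(n,M/sM)$ and $(n+1,M[s])$ for every $s\in R$.

We show that $\operatorname{Ext}^n(F,M)=0$ for all admissible pairs. Suppose not. Since $R$ is Noetherian, we can choose a counterexample $(n,M)$ whose annihilator $\mathfrak p=\operatorname{Ann}_RM$ is maximal among the annihilators of all counterexamples, in all degrees. Put $E=\operatorname{Ext}^n(F,M)\ne0$.

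*Step 1: $sE=E$ for every $s\notin\mathfrak p$.* Both $M/sM$ and $M[s]$ are killed by $\mathfrak p+Rs\supsetneq\mathfrak p$. By maximality, $\operatorname{Ext}^n(F,M/sM)=0=\operatorname{Ext}^{n+1}(F,M[s])$. Apply Lemma 1.

*Step 2: $\mathfrak p$ is prime.* It is proper because $M\neq0$. If $s,t\notin\mathfrak p$, then $stE=E\ne0$, whereas $\mathfrak pE=0$. So $st\notin\mathfrak p$.

*Step 3: the contradiction.* For each prime $\mathfrak q\supsetneq\mathfrak p$, choose an element of $\mathfrak q\setminus\mathfrak p$. These elements generate a countable multiplicative set $S$ disjoint from $\mathfrak p$. The domain $k=S^{-1}(R/\mathfrak p)$ has no nonzero primes, so it is a field. Hence $S^{-1}(F/\mathfrak pF)\cong k^{(X)}$ for some set $X$. Applying (1) to the flat modules $S^{-1}F$ and $S^{-1}R$, we get
$$
\operatorname{Ext}^n_R(S^{-1}F,M)\cong\operatorname{Ext}^n_{R/\mathfrak p}(k^{(X)},M)\cong\prod_X\operatorname{Ext}^n_R(S^{-1}R,M)=0.
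$$
By Step 1, $E$ is $S$-divisible. Lemma 2 gives $E=0$, a contradiction. ∎

## 3. Further consequences of the argument

Countability of the spectrum was used only to find the set $S$ in Step 3. So the proof gives a more general statement.

**Proposition 3.** *Let $R$ be Noetherian, $F$ a flat module, and $\mathcal S$ a family of countable multiplicative sets. Suppose that for each prime $\mathfrak p$ there is $S\in\mathcal S$, disjoint from $\mathfrak p$, such that $S^{-1}(F/\mathfrak pF)$ is projective over $S^{-1}(R/\mathfrak p)$. Then $\operatorname{Ext}^1(F,C)=0$ whenever $\operatorname{Ext}^1(S^{-1}R,C)=0$ for all $S\in\mathcal S$.*

*Proof.* Define admissible pairs using only the sets in $\mathcal S$. Steps 1 and 2 are unchanged. In Step 3, take the set $S$ given by the hypothesis. By (1), $\operatorname{Ext}^n(S^{-1}F,M)$ is a direct summand of a product of copies of $\operatorname{Ext}^n(S^{-1}R,M)=0$. Lemma 2 applies as before. ∎

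Here are three applications, all over a Noetherian ring $R$.

**(a) Countably generated flat modules are quite flat** [HPS, Theorem 2.4]. Let $F$ be such a module. A maximal linearly independent subset of the $R/\mathfrak p$-module $F/\mathfrak pF$ spans a free submodule. The quotient by it is countably generated and torsion, so it vanishes after inverting a countable multiplicative set $S\subseteq R\setminus\mathfrak p$. Then $S^{-1}(F/\mathfrak pF)$ is free, and Proposition 3 applies.

**(b) The Noetherian Very Flat Conjecture** [PS2, Main Theorem 1.3]. Let $F$ be a finitely generated module over a finitely generated $R$-algebra, and suppose that $F$ is flat over $R$. Generic freeness [E, Theorem 14.4] gives, for each prime $\mathfrak p$, an element $r\notin\mathfrak p$ such that $(F/\mathfrak pF)[r^{-1}]$ is free over $(R/\mathfrak p)[r^{-1}]$. So Proposition 3 applies to the family of sets $\{1,r,r^2,\dots\}$, $r\in R$. Its conclusion is the definition of $F$ being *very flat*.

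**(c) Finitely many localizations.** Let $S_1,\dots,S_m$ be countable multiplicative sets such that, for any primes $\mathfrak p\subsetneq\mathfrak q$, some $S_j$ meets $\mathfrak q$ but not $\mathfrak p$. Given $\mathfrak p$, let $S$ be the product of those $S_j$ that miss $\mathfrak p$. Then $S^{-1}(R/\mathfrak p)$ is a field. So the $2^m$ products of the $S_j$ form a family that works for every flat module. Combined with the elementary constructions of such sets in [PS, §6], this gives [PS, Theorems 1.14–1.16].

The next statement is the nontrivial direction of [PS, Main Lemmas 1.18 and 1.23]. There $R$ is assumed to be Noetherian or to have bounded $S$-torsion.

**Proposition 4.** *Let $R$ be any commutative ring, $S$ a countable multiplicative set, and $F$ a flat module. Suppose that $F/sF$ is quite flat over $R/sR$ for all $s\in S$, and that $S^{-1}F$ is quite flat over $S^{-1}R$. Then $F$ is quite flat.*

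*Proof.* Let $C$ be almost cotorsion, let $s\in S$, and put $A=R/sR$. Every countable multiplicative set in $A$ is the image of one in $R$. So (1) shows that $C/sC$ is almost cotorsion over $A$, and then that $\operatorname{Ext}^1_R(F,C/sC)=0$.

Embed $C[s]$ in an injective $A$-module $W$. The quotient $W/C[s]$ is almost cotorsion over $A$, so
$$
\operatorname{Ext}^2_R(F,C[s])\cong\operatorname{Ext}^1_A(F/sF,W/C[s])=0.
$$
By Lemma 1, $\operatorname{Ext}^1_R(F,C)$ is $S$-divisible.

A localization of $S^{-1}R$ at a countable set is a localization of $R$ at a countable set. By the description through transfinite extensions in Section 1, $S^{-1}F$ is therefore quite flat over $R$. Thus $\operatorname{Ext}^1_R(S^{-1}F,C)=0$, and Lemma 2 applies. ∎

## 4. Strongly flat modules

Let $R$ be any commutative ring, and let $\mathbf S=\{S_1,\dots,S_m\}$ be a collection of multiplicative sets. For $J\subseteq\{1,\dots,m\}$, let $S_J$ be the multiplicative set generated by the $S_j$ with $j\in J$.

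A module $C$ is *$\mathbf S^\times$-weakly cotorsion* if $\operatorname{Ext}^1(S_J^{-1}R,C)=0$ for all $J$. A module $F$ is *$\mathbf S^\times$-strongly flat* if $\operatorname{Ext}^1(F,C)=0$ for all such $C$. For a tuple $\mathbf s=(s_k\in S_k)_{k\notin J}$, put
$$
R_{J,\mathbf s}=S_J^{-1}\bigl(R/(s_k:k\notin J)\bigr).
$$

**Theorem B.** *Assume that $\operatorname{pd}_RS_J^{-1}R\le1$ for all $J$. A flat module $F$ is $\mathbf S^\times$-strongly flat if and only if $R_{J,\mathbf s}\otimes_RF$ is a projective $R_{J,\mathbf s}$-module for all $J$ and $\mathbf s$.*

This is [PS, Optimistic Conjecture 1.9]. For a single set $S$, the condition says that $S^{-1}F$ is projective over $S^{-1}R$ and each $F/sF$ is projective over $R/sR$. That case is [PS, Optimistic Conjecture 1.1].

In [PS] the theorem is proved when, for each $j$, either $S_j$ is countable or the $S_j$-torsion of $R$ is bounded. For a single set $S$, it was also known when all the rings $R/sR$ are semilocal of dimension zero [BP, Proposition 7.13].

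If the $S_j$ are countable, Lemmas 1 and 2 suffice for the proof. In general we need the following extension of Lemma 2, which is proved below.

**Lemma 2′.** *Lemma 2 holds for every multiplicative set $S$ with $\operatorname{pd}_RS^{-1}R\le1$.*

**Proof of Theorem B.** Suppose that $F$ is $\mathbf S^\times$-strongly flat, and put $A=R_{J,\mathbf s}$. For each subset $L$, the module $A\otimes_RS_L^{-1}R$ is $A$ if $L\subseteq J$, and is $0$ otherwise. By (1), every $A$-module $N$ is therefore $\mathbf S^\times$-weakly cotorsion. Hence $\operatorname{Ext}^1_A(A\otimes_RF,N)\cong\operatorname{Ext}^1_R(F,N)=0$, and $A\otimes_RF$ is projective.

For the converse, call $(n,M)$ *admissible* if $n\ge1$ and $\operatorname{Ext}^n(S_L^{-1}R,M)=0$ for all $L$. By the assumption on projective dimensions, $(n,M/sM)$ and $(n+1,M[s])$ are then admissible too. For disjoint subsets $J,K\subseteq\{1,\dots,m\}$, consider the assertion

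> $P(J,K)$: if $(n,M)$ is admissible and, for each $k\in K$, some $s_k\in S_k$ kills $M$, then $\operatorname{Ext}^n(S_J^{-1}F,M)=0$.

We need $P(\varnothing,\varnothing)$. We prove $P(J,K)$ by descending induction on $|J\cup K|$.

Suppose that $J\cup K=\{1,\dots,m\}$. By hypothesis, $R_{J,\mathbf s}\otimes_RF$ is a direct summand of a direct sum of copies of $R_{J,\mathbf s}$. Apply (1) with $A=R/(s_k:k\in K)$. It shows that $\operatorname{Ext}^n(S_J^{-1}F,M)$ is a direct summand of a product of copies of $\operatorname{Ext}^n(S_J^{-1}R,M)=0$.

Otherwise, choose $i\notin J\cup K$ and put $E=\operatorname{Ext}^n(S_J^{-1}F,M)$. For $s\in S_i$, the assertion $P(J,K\cup\{i\})$ applies to $(n,M/sM)$ and $(n+1,M[s])$. So $E$ is $S_i$-divisible by Lemma 1. The assertion $P(J\cup\{i\},K)$ gives $\operatorname{Ext}^n(S_i^{-1}S_J^{-1}F,M)=0$. By Lemma 2′, $E=0$. ∎

It remains to prove Lemma 2′. We use the following known fact. For sets of nonzero-divisors it is in [AHT]. The general case is in [P, §4], with a proof by Bazzoni that uses silting theory. We give a direct proof, by a reduction to countable rank in the style of Kaplansky [K].

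**Lemma 5.** *Suppose that $\operatorname{pd}_RS^{-1}R\le1$ and $D$ is $S$-divisible. Then evaluation at $1$ is a surjection $\operatorname{Hom}_R(S^{-1}R,D)\to D$.*

*Proof.* If $S$ is countable, extend a given $d_0\in D$ to a sequence with $d_i=s_id_{i+1}$. By (2), this sequence defines a map $S^{-1}R\to D$ sending $1$ to $d_0$. For general $S$ we first prove a claim.

*Claim. Let $\sigma\colon U\to V$ be a map of free modules such that $S^{-1}\sigma$ is invertible. Then every map $f\colon U\to D$ factors through $\sigma$.*

Fix bases $X$ of $U$ and $Y$ of $V$, and put $\tau=(S^{-1}\sigma)^{-1}$.

Suppose first that $X$ and $Y$ are countable. Write $\tau(y)=u_y/t_y$ for $y\in Y$, with $u_y\in U$ and $t_y\in S$. Let $T_0$ be the multiplicative set generated by the $t_y$. The same formulas define a map $\tau_0\colon T_0^{-1}V\to T_0^{-1}U$. For each $x\in X$, choose an element of $S$ that kills $\tau_0\sigma(x)-x$. Together with $T_0$, these elements generate a countable multiplicative set $T\subseteq S$ such that $T^{-1}\sigma$ has a left inverse.

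By the countable case of the lemma, the $T^{-1}R$-module $N=\operatorname{Hom}_R(T^{-1}R,D)$ maps onto $D$. Lift $f$ to a map $U\to N$, and extend the lift to $T^{-1}U$. Using the left inverse, we obtain a composite
$$
g\colon V\to T^{-1}V\to T^{-1}U\to N\to D
$$
with $g\sigma=f$.

Now let $X$ and $Y$ be arbitrary. For $Z\subseteq X\sqcup Y$, let $U_Z$ and $V_Z$ be the spans of $Z\cap X$ and $Z\cap Y$. Call $Z$ *closed* if $\sigma(U_Z)\subseteq V_Z$ and $\tau(S^{-1}V_Z)\subseteq S^{-1}U_Z$. In that case $\sigma$ induces an isomorphism $S^{-1}U_Z\to S^{-1}V_Z$. Unions of closed sets are closed. Every basis element lies in a countable closed set, obtained by repeatedly adjoining the finitely many basis elements that occur in each $\sigma(x)$ or $\tau(y)$.

By Zorn's lemma, there is a maximal pair $(Z,g)$ such that $Z$ is closed and $g\colon V_Z\to D$ satisfies $g\sigma=f$ on $U_Z$. Suppose that $Z\ne X\sqcup Y$. Choose a closed set $Z'\supsetneq Z$ with $Z'\setminus Z$ countable. Extend $g$ to $g'\colon V_{Z'}\to D$ by zero on the new basis elements. Then $f-g'\sigma$ induces a map $\bar f\colon U_{Z'}/U_Z\to D$. The countable case of the claim applies to
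$$
\bar\sigma\colon U_{Z'}/U_Z\to V_{Z'}/V_Z,
$$
so $\bar f=h\bar\sigma$ for some $h$. If $\pi\colon V_{Z'}\to V_{Z'}/V_Z$ is the projection, the pair $(Z',g'+h\pi)$ contradicts maximality. This proves the claim.

Finally, choose a free resolution
$$
0\to P_1\to P_0\to S^{-1}R\to0. \tag{3}
$$
One exists by Eilenberg's trick: add a sufficiently large free module to both terms of a projective resolution. Let $e\in P_0$ lift $1$, and define $\sigma\colon P_1\oplus R\to P_0$ by $\sigma(p,r)=p+re$. The localization of (3) is split by $1\mapsto e$, so $S^{-1}\sigma$ is invertible.

Given $d\in D$, apply the claim to $f(p,r)=rd$. The resulting map $P_0\to D$ kills $P_1$ and sends $e$ to $d$. It induces a map $S^{-1}R\to D$ sending $1$ to $d$. ∎

**Proof of Lemma 2′.** Since $S^{-1}R$ is flat, (3) stays exact after tensoring with $G$. For free modules $P$ there is an isomorphism $\operatorname{Ext}^n(P\otimes_RG,M)\cong\operatorname{Hom}_R(P,E)$, natural in $P$. We therefore have an exact sequence
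$$
0=\operatorname{Ext}^n(S^{-1}G,M)\to\operatorname{Hom}_R(P_0,E)\to\operatorname{Hom}_R(P_1,E).
$$
Hence $\operatorname{Hom}_R(S^{-1}R,E)=0$. Since $E$ is $S$-divisible, Lemma 5 gives $E=0$. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[AHT] L. Angeleri Hügel, D. Herbera, J. Trlifaj, *Divisible modules and localization*, J. Algebra 294 (2005), 519–551.

[BP] S. Bazzoni, L. Positselski, *$S$-almost perfect commutative rings*, J. Algebra 532 (2019), 323–356; arXiv:1801.04820.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[GT] R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., De Gruyter, 2012.

[HPS] M. Hrbek, L. Positselski, A. Slávik, *Countably generated flat modules are quite flat*, J. Commut. Algebra 14 (2022), 37–54; arXiv:1907.00356.

[K] I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958), 372–377.

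[P] L. Positselski, *Flat commutative ring epimorphisms of almost Krull dimension zero*, arXiv:2009.03389.

[PS] L. Positselski, A. Slávik, *On strongly flat and weakly cotorsion modules*, Math. Z. 291 (2019), 831–875; arXiv:1708.06833.

[PS2] L. Positselski, A. Slávik, *Flat morphisms of finite presentation are very flat*, Ann. Mat. Pura Appl. 199 (2020), 875–924; arXiv:1708.00846.
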